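\documentclass[12pt]{amsart}

\usepackage[hmargin=2.75cm,bmargin=2.55cm,tmargin=3.05cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HG}{\mathcal{H}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\Lopt}[1]{\mathcal{L}^D_{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\title[Spectral minimal partitions: a short proof]{A short existence proof for spectral minimal partitions of unbounded metric graphs}
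\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the main results of Hofmann, Kennedy and Serio on spectral minimal partitions for a Schr\"odinger operator $-\Delta+V$ on an unbounded metric graph: the infimal energy of $k$-partitions never exceeds the bottom $\Sigma$ of the essential spectrum, and if it lies strictly below $\Sigma$, then it is attained by a partition whose clusters have ground states.

Both statements are derived from the fact that the spectral subspace below a level $\mu$ has infinite dimension if $\mu>\Sigma$ and finite dimension if $\mu<\Sigma$. The proof uses neither Persson's theorem, nor a convergence theory for subgraphs, nor concentration-compactness.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The purpose of this note is to show that the existence theory for spectral minimal partitions (SMPs) of unbounded metric graphs follows in a few steps from the spectral theorem.

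An SMP divides a space into $k$ pieces so that a functional of their lowest Dirichlet eigenvalues, here the maximum, is as small as possible. For bounded Euclidean domains the theory was developed in \cite{CoTeVe05,HHT09} and is surveyed in \cite{BNHe17}. For compact metric graphs, partition energies appear in \cite{BBRS12}, and existence of minimizers was proved in \cite{KKLM21}. Hofmann, Kennedy and Serio \cite{HKS23} then treated unbounded graphs, and discovered that the bottom of the essential spectrum acts as a threshold for existence. A Euclidean counterpart, which covers all $p$-norms of the eigenvalues, was obtained by Hofmann, Kennedy and Tavares \cite{HKT25}; for infinite combinatorial graphs see \cite{HKMP26}.

We work in the setting of \cite{HKS23}, which we now recall; details are in Section~\ref{sec:preliminaries}. Let $\G$ be a metric graph with at most countably many edges, each a compact interval or a half-line, and let $V$ be a potential on $\G$.

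\begin{assumption}
\label{ass:main}
The graph $\G$ is connected, and each ball of finite radius meets only finitely many edges (the \emph{finite ball condition}). Moreover, $0\leq V\in L^1_{\mathrm{loc}}(\G)$.
\end{assumption}

A \emph{cluster} is a closed connected subset $\HG\subset\G$ with more than one point. It carries the operator $A_\HG=-\Delta+V$, with Dirichlet conditions on the topological boundary $\partial\HG$ and standard (continuity and Kirchhoff) conditions at its other vertices. We write $\lambda(\HG)$ for the bottom of the spectrum of $A_\HG$, and $\Sigma(\G)\in[0,\infty]$ for the bottom of the essential spectrum of $A_\G$. A \emph{$k$-partition} is a family $\Part=(\G_1,\ldots,\G_k)$ of clusters with $\G_i\cap\G_j\subset\partial\G_i\cap\partial\G_j$ for $i\neq j$; it need not cover $\G$. Its energy and the infimal energy are
\begin{equation}
\label{eq:energy}
	\Lambda_k(\Part)=\max_{1\leq i\leq k}\lambda(\G_i),
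	\qquad
	\Lopt{k}(\G)=\inf_{\Part}\Lambda_k(\Part).
\end{equation}
We will prove the following results, which are due to \cite{HKS23}.

\begin{theorem}
\label{thm:bound}
Under Assumption~\ref{ass:main}, $\Lopt{k}(\G)\leq\Sigma(\G)$ for every $k\in\N$.
\end{theorem}

\begin{theorem}
\label{thm:existence}
Under Assumption~\ref{ass:main}, let $k\in\N$ and suppose that $\Lopt{k}(\G)<\Sigma(\G)$. Then $\Lopt{k}(\G)$ is attained by a $k$-partition $(\G_1,\ldots,\G_k)$ such that each $\lambda(\G_i)$ is an isolated eigenvalue of $A_{\G_i}$, with an eigenfunction which is strictly positive on $\G_i\setminus\partial\G_i$.
\end{theorem}

\begin{corollary}
\label{cor:criterion}
The infimum $\Lopt{k}(\G)$ is attained if and only if $\Lambda_k(\Part)\leq\Sigma(\G)$ for some $k$-partition $\Part$.
\end{corollary}

In \cite{HKS23}, both theorems rest on a graph version of Persson's characterization \cite{Pe60} of $\Sigma(\G)$. The minimizer is built as a limit of subgraphs, by applying the theory of \cite{KKLM21} in each ball and diagonalizing. The energies are then controlled by means of Mosco convergence and the IMS localization formula. The closest work to ours is \cite{HKT25}, where sets are replaced by $k$-tuples of disjointly supported functions, as had been done for bounded domains in \cite{CoTeVe05,HHT09}. There, Persson's theorem again describes the threshold, and a concentration-compactness-type argument gives strong convergence of minimizing sequences.

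We borrow the passage to functions from these papers, but need no strong convergence; on graphs it can in fact fail (Example~\ref{ex:loss}). Instead we look at the quadratic form $q_\mu$ of $A_\G-\mu$. If $\mu>\Sigma(\G)$, then $q_\mu$ is negative definite on a space of infinite dimension, and Theorem~\ref{thm:bound} follows by imposing finitely many zeros. If $\mu<\Sigma(\G)$, then $q_\mu$ is nonnegative up to a term of finite rank, and so it is weakly lower semicontinuous. Consequently, the weak limit of a minimizing sequence is nonzero and optimal, \emph{whether or not mass has escaped to infinity}. This gives Theorem~\ref{thm:existence}.

The tools themselves are classical, and what we contribute is the shorter route. The semicontinuity argument belongs to the theory of quadratic forms of finite index, see Hestenes \cite{He51}. That weak limits do not vanish below the essential spectrum is also well known, and is used in \cite{HKT25}. Imposing zeros is the familiar device behind eigenvalue interlacing on graphs \cite[Chapter~3]{BeKu13}; in Lemma~\ref{lem:above} it replaces the easier half of Persson's theorem, together with a linear cut-off which also appears in \cite{HKS23}.

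Section~\ref{sec:preliminaries} fixes the notation and lists the standard facts we use. In Section~\ref{sec:form} we establish three lemmas about $q_\mu$, from which the theorems are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:example} contains the example just mentioned, which is not needed for the proofs.

\section{Metric graphs and their Schr\"odinger operators}
\label{sec:preliminaries}

\subsection{Graphs and clusters}

Assumption~\ref{ass:main} is in force from now on. After inserting vertices of degree two, we may suppose that all edges are compact and that there are no loops. Every vertex has finite degree, and $\G$ is separable and locally connected. A connected subset of $\G$ meets each edge in at most two intervals, possibly degenerate. Since clusters are closed, a family of clusters is a partition exactly when none of them meets the interior of another.

\subsection{Function spaces and forms}

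All functions are real-valued. Let $H^1(\G)$ consist of the continuous, edgewise $H^1$ functions $f\in L^2(\G)$ for which
\[
	a(f):=\int_\G |f'|^2+Vf^2\dx<\infty .
\]
This is a Hilbert space with norm $(a(f)+\|f\|_2^2)^{1/2}$. Point evaluations are bounded on it, because $H^1(e)\hookrightarrow C(e)$ for each edge $e$. Thus \emph{weak convergence in $H^1(\G)$ implies pointwise convergence}.

For a cluster $\HG$, let $H^1_0(\HG)$ be the closed subspace of functions which vanish outside $\HG$, and hence also on $\partial\HG$. It is dense in $L^2(\HG)$, and $A_\HG$ is by definition the nonnegative self-adjoint operator associated with $a$ on $H^1_0(\HG)$. Note that $H^1_0(\G)=H^1(\G)$. We have
\begin{equation}
\label{eq:rayleigh}
	\lambda(\HG)=\inf\{a(f): f\in H^1_0(\HG),\ \|f\|_2=1\},
\end{equation}
and the minimizers, if there are any, are the normalized eigenfunctions for $\lambda(\HG)$. As usual, such a function has an absolutely continuous derivative on each edge segment of $\HG$ and solves $f''=(V-\lambda(\HG))f$ there, and its outgoing derivatives sum to zero at each interior point of $\HG$.

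\subsection{Spectral subspaces}

For $\mu\geq 0$ and $f\in H^1(\G)$ we put
\[
	q_\mu(f):=a(f)-\mu\|f\|_2^2 .
\]
Let $E_\mu(\HG)$ be the spectral subspace of $A_\HG$ for the interval $[0,\mu)$, and let $P_\mu$ be the orthogonal projection of $L^2(\G)$ onto $E_\mu(\G)$. The following are immediate from the spectral theorem and the definition of the essential spectrum (see, e.g., \cite{Te14}).
\begin{enumerate}
\item[(S1)] $E_\mu(\HG)\subset H^1_0(\HG)$, and $q_\mu(f)<0$ for $0\neq f\in E_\mu(\HG)$.
\item[(S2)] For $f\in H^1(\G)$ we have $q_\mu(f)=q_\mu(P_\mu f)+q_\mu(f-P_\mu f)$ and $q_\mu(f-P_\mu f)\geq0$.
\item[(S3)] $\dim E_\mu(\G)=\infty$ if $\mu>\Sigma(\G)$, and $\dim E_\mu(\G)<\infty$ if $\mu<\Sigma(\G)$.
\end{enumerate}

\section{Properties of the shifted form}
\label{sec:form}

We call $f_1,\ldots,f_k\in H^1(\G)$ \emph{segregated} if none of them is the zero function and $f_if_j\equiv0$ for $i\neq j$. The first lemma turns such functions into a partition.

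\begin{lemma}
\label{lem:nodal}
Let $f_1,\ldots,f_k$ be segregated, with $q_\mu(f_i)\leq0$ for all $i$. Then there is a $k$-partition $\Part$ with $\Lambda_k(\Part)\leq\mu$ whose clusters have connected interiors.
\end{lemma}

\begin{proof}
Fix $i$, and let $U$ run through the connected components of $\{f_i\neq0\}$, which are open and at most countable in number. Since $U$ meets each edge in at most two intervals and $f_i=0$ on $\partial U$, we have $0\neq f_i\one_U\in H^1_0(\overline U)$. Moreover,
\[
	\sum_U q_\mu(f_i\one_U)=\int_{\{f_i\neq0\}}|f_i'|^2+(V-\mu)f_i^2\dx\leq q_\mu(f_i)\leq0 .
\]
Hence $q_\mu(f_i\one_{U_i})\leq0$ for some component $U_i$, and the cluster $\G_i:=\overline{U_i}$ satisfies $\lambda(\G_i)\leq\mu$ by \eqref{eq:rayleigh}. Its interior lies between $U_i$ and $\overline{U_i}$, and so is connected.

For $j\neq i$ the open set $U_j$ is disjoint from $U_i$, and therefore from $\G_i$. The interior of $\G_i$ is thus an open set disjoint from $U_j$, and therefore from $\G_j$. So $(\G_1,\ldots,\G_k)$ is a $k$-partition.
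\end{proof}

The other two lemmas describe $q_\mu$ on either side of the threshold.

\begin{lemma}
\label{lem:above}
Let $\mu>\Sigma(\G)$, and let $K$ be a finite, possibly empty, union of edges. Then there exists $g\in H^1(\G)$ with $q_\mu(g)<0$ which vanishes on $K$ and on all but finitely many edges.
\end{lemma}

\begin{proof}
Choose a finite set $S\subset K$ which contains the vertices in $K$ and cuts $K$ into intervals of length at most $\pi/\sqrt\mu$. By (S3), some $0\neq f\in E_\mu(\G)$ vanishes on $S$. On each of the intervals, Wirtinger's inequality gives $\int|f'|^2\geq\mu\int f^2$. Since $V\geq0$, the function $h:=f\one_{\G\setminus K}\in H^1(\G)$ therefore satisfies $q_\mu(h)\leq q_\mu(f)<0$, by (S1).

Fix $x_0\in\G$ and let $\psi_n:=\max\{0,1-\dist(x_0,\cdot)/n\}$. Then $0\leq\psi_n\uparrow1$ and $|\psi_n'|\leq1/n$, so that
\[
	a(\psi_nh)^{1/2}\leq a(h)^{1/2}+\tfrac1n\|h\|_2
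	\qquad\text{and}\qquad
	\|\psi_nh\|_2\to\|h\|_2 .
\]
Thus $q_\mu(\psi_nh)<0$ for large $n$. By the finite ball condition, we may take $g=\psi_nh$.
\end{proof}

\begin{lemma}
\label{lem:below}
Let $0\leq\mu<\Sigma(\G)$. If $f_n\rightharpoonup f$ in $H^1(\G)$, then $q_\mu(f)\leq\liminf_{n\to\infty}q_\mu(f_n)$.
\end{lemma}

\begin{proof}
Write $q_\mu(f)=q_\mu(P_\mu f)+q_\mu(f-P_\mu f)$ as in (S2). By (S3), $P_\mu$ has finite rank, so the first term is weakly continuous on $H^1(\G)$. The second is a continuous nonnegative quadratic form on $H^1(\G)$, hence convex and weakly lower semicontinuous.
\end{proof}

\section{Proofs of the theorems}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
There is nothing to prove if $\Sigma(\G)=\infty$. Otherwise let $\mu>\Sigma(\G)$, and apply Lemma~\ref{lem:above} $k$ times, each time taking for $K$ the union of the edges on which one of the functions already chosen is not identically zero. This produces segregated functions $g_1,\ldots,g_k$ with $q_\mu(g_i)<0$. Lemma~\ref{lem:nodal} gives $\Lopt{k}(\G)\leq\mu$, and we let $\mu\downarrow\Sigma(\G)$.
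\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Write $L:=\Lopt{k}(\G)$ and fix $\mu$ with $L<\mu<\Sigma(\G)$.

\emph{Step 1: a minimizer exists.} By \eqref{eq:energy} and \eqref{eq:rayleigh}, for each $n$ there are segregated functions $f_{1,n},\ldots,f_{k,n}$ with $\|f_{i,n}\|_2=1$ and $a(f_{i,n})\leq L+1/n$. Along a subsequence, $f_{i,n}\rightharpoonup f_i$ in $H^1(\G)$ for every $i$. Then $\|f_i\|_2\leq1$, and $f_if_j\equiv0$ for $i\neq j$ by pointwise convergence. Lemma~\ref{lem:below} yields
\[
	q_\mu(f_i)\leq L-\mu<0 .
\]
Hence $f_i\neq0$, and
\begin{equation}
\label{eq:key}
	q_L(f_i)=q_\mu(f_i)+(\mu-L)\|f_i\|_2^2\leq(\mu-L)\big(\|f_i\|_2^2-1\big)\leq0 .
\end{equation}
By Lemma~\ref{lem:nodal}, there is a $k$-partition of energy at most $L$, that is, a minimizer, whose clusters have connected interiors.

\emph{Step 2: its clusters have ground states.} Let $\HG$ be one of these clusters. By (S1) and (S2), $P_\mu$ is injective on $E_\mu(\HG)$, which therefore has finite dimension by (S3). As $\lambda(\HG)\leq L<\mu$, it follows that $\lambda(\HG)$ is an isolated eigenvalue.

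Positivity is obtained in the standard way (cf.\ \cite{Ku19}). If $f$ minimizes \eqref{eq:rayleigh}, then so does $|f|$, and thus there is an eigenfunction $f\geq0$. Suppose that $f(x)=0$ at an interior point $x$ of $\HG$. The outgoing derivatives of $f$ at $x$ are nonnegative and sum to zero, so they all vanish. By uniqueness for the initial value problem for $f''=(V-\lambda(\HG))f$, whose coefficient is locally integrable, $f$ vanishes near $x$. The zero set of $f$ is therefore both open and closed in the connected set $\HG\setminus\partial\HG$. Since $f\not\equiv0$, we conclude that $f>0$ on $\HG\setminus\partial\HG$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
A minimizer has energy at most $\Sigma(\G)$ by Theorem~\ref{thm:bound}. Conversely, if $\Lambda_k(\Part)\leq\Sigma(\G)$, then either $\Part$ is a minimizer, or $\Lopt{k}(\G)<\Sigma(\G)$ and Theorem~\ref{thm:existence} applies.
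\end{proof}

\begin{remark}
Step 2 shows that, when $\Lopt{k}(\G)<\Sigma(\G)$, each cluster of \emph{any} minimizer has an isolated lowest eigenvalue with a nonnegative eigenfunction. Also, beyond the finiteness of the vertex degrees, the finite ball condition was used only in Lemma~\ref{lem:above}. Theorem~\ref{thm:existence} thus holds on every connected, locally finite metric graph, with the operators defined as in Section~\ref{sec:preliminaries}.
\end{remark}

\section{An example}
\label{sec:example}

Examples in \cite[Section~5]{HKS23} show that the strict inequality in Theorem~\ref{thm:existence} cannot be dropped. Here we show that, even when it holds, the limits in \eqref{eq:key} may have norm less than one.

\begin{example}
\label{ex:loss}
Let $\G$ consist of two edges of length $1$ and a half-line $[0,\infty)$, joined at the point $0$. Let $V=4$ on $[3,\infty)$ and $V=0$ elsewhere, so that $\Sigma(\G)=4$. We claim that $\Lopt{3}(\G)=\nu:=\pi^2/4$, which is less than $\Sigma(\G)$.

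Cutting at $0$ gives a $3$-partition of energy $\nu$, since each short edge has lowest eigenvalue $\nu$, while $\lambda([0,\infty))\leq\pi^2/9$. If some $3$-partition had smaller energy, then $q_\nu$ would be negative definite on a three-dimensional space. This space would contain a function $f\neq0$ vanishing at the points $0$ and $2$ of the half-line. But then the two short edges and the intervals $[0,2]$, $[2,3]$ and $[3,\infty)$ each make a nonnegative contribution to $q_\nu(f)$, a contradiction.

Now let $f_{1,n}$ and $f_{2,n}$ be the normalized ground states of the short edges. For $n\geq3$, define on the half-line
\[
	f_{3,n}(x)=\tfrac{1}{\sqrt2}\sin\big(\tfrac{\pi x}{3}\big)\one_{[0,3]}(x)+\tfrac{1}{\sqrt{2\pi}}\sin(x-n)\one_{[n,n+\pi]}(x).
\]
Then $\|f_{3,n}\|_2=1$ and $a(f_{3,n})=\pi^2/12+5/4<\nu$. These triples are therefore admissible in Step 1, but the weak limit of $f_{3,n}$ satisfies $\|f_3\|_2^2=3/4$.
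\end{example}

\end{document}
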